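\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,titlesec}
\usepackage[margin=1.2in]{geometry}

\titleformat{\section}[block]{\sc\large\filcenter}{\S\thesection.}{.5em}{}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{subsec}[theorem]{\S\hspace{-0.02in}}

\newcommand{\M}{\mathbf{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Env}{\mathcal{U}}
\newcommand{\CDO}{\mathcal{D}^{\mathrm{ch}}}
\newcommand{\e}{\epsilon}
\newcommand{\half}{\tfrac{1}{2}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\title{\sf Chiral Differential Operators without Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

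\begin{document}

\maketitle

\begin{abstract}
A theorem of Cheung describes every sheaf of chiral differential
operators on a smooth cs-manifold by explicit formulae in an affine
connection and an even $3$-form $H$ with $dH=\Str(R\wedge R)$.
It also identifies the conformal structures with the even $1$-forms
$\omega$ such that $d\omega=\Str R$.
We give a short proof of the whole theorem in which no change of
coordinates is computed.
For arbitrary $H$, the formulae satisfy all the axioms of a vertex
superalgebroid except the Jacobi identity, whose defect is
$-\frac12(dH-\Str(R\wedge R))$.
Together with the choice of an isotropic splitting, this yields existence,
local triviality and completeness.
The statement about conformal structures is then deduced from
skew-symmetry and the commutator formula.
\end{abstract}

\section{Introduction}

The Witten genus arose in physics as the partition function of
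a $\sigma$-model.~\cite{Witten}
One piece of such a field theory that has a rigorous definition is its
sheaf of \emph{chiral differential operators}, or \emph{CDOs}: a sheaf of
vertex superalgebras locally modelled on the $\beta\gamma$-$bc$ system.
A basic example is the chiral de Rham complex.~\cite{MSV}
Gorbounov, Malikov and Schechtman classified these sheaves, and found the
obstruction to their existence, by computing how the local model
transforms under a change of frame.~\cite{GMS1,GMS2,GMS3}
The obstruction has since been recovered from Courant extensions of the
Atiyah algebra \cite{Bressler2} and from Gelfand--Kazhdan
descent \cite{GGW}.

On a smooth cs-manifold $\M$, Cheung proved a more explicit result
\cite[Theorem 2.8]{Cheung1}.
An affine connection $\nabla$ with curvature $R$ and an even $3$-form $H$
such that
\[
dH=\Str(R\wedge R)
\]
determine a sheaf of CDOs $\CDO_{\M,\nabla,H}$ through global formulae.
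There are no other sheaves of CDOs, and the conformal structures on
$\CDO_{\M,\nabla,H}$ are indexed by the even $1$-forms $\omega$ such that
\[
d\omega=\Str R.
\]
His proof needs the transformation law of the local model, with its
Wess--Zumino term, as well as the rule for composing two transformations
and their effect on the conformal element.
The gluing equations are then solved with Chern--Simons forms and
\v Cech cochains, and the global formulae come out of a long coordinate
computation that is left to the reader.
His later description of CDOs by semi-infinite cohomology \cite{Cheung2}
takes this theorem as its starting point.

The purpose of this paper is to prove the theorem without any of these
steps.
We first test Cheung's formulae against the axioms of a vertex
superalgebroid, \emph{assuming no relation between $\nabla$ and $H$}.
Six of the axioms hold, and the seventh fails by exactly
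$-\half(dH-\Str(R\wedge R))$ (Lemma \ref{lemma.axioms}).
Once the formulae are written in terms of the Lie derivative of $\nabla$,
this takes less than a page.
The first six axioms then allow us to put any sheaf of the relevant kind
into Cheung's form, for any prescribed connection
(Lemma \ref{lemma.normal}).
Applied to a global connection, this shows that the construction is
exhaustive.
Applied to the flat connection of a chart, it shows that the
construction is locally trivial.
Finally, conformal structures have an intrinsic characterization
(Lemma \ref{lemma.conformal}), so that $\omega$ can be read off from
a single Virasoro operator.
The theorem follows (Theorem \ref{thm.main}), and so does the
accompanying description of isomorphisms (Corollary \ref{cor.iso}).

Several ingredients are borrowed.
Lemma \ref{lemma.normal} adapts \v Severa's classification of exact
Courant algebroids by isotropic splittings \cite{Severa}, and the
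principle that two vertex algebroids differ by such an object
\cite[Theorem 7.2]{GMS2}, \cite{Bressler1}.
Here the principle is applied when one of the two is not assumed to
satisfy the Jacobi identity.
The role of the Pontryagin form in Lemma \ref{lemma.axioms} has a known
analogue for transitive Courant algebroids.~\cite{Severa,Bressler2}
The cocycle $X\mapsto L_X\nabla$ goes back to Koszul; see \cite{BN}.
Identity (\ref{B2}) appears in \cite[\S3]{Cheung2}, as does the special
case of (\ref{short}) in which $X$ preserves $\nabla$.
The comparison of two conformal vectors with the same grading is familiar
for vertex algebras of CFT type; see e.g.~\cite[\S4.2]{CKLW}.
Our contribution is the direct computation in Lemma \ref{lemma.axioms},
and the observation that it makes gluing unnecessary.

The first appendix states the general facts about vertex algebroids that
we take from \cite{GMS2,GMS3}.
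They give meaning to the words ``freely generated,'' and involve neither
connections nor characteristic classes.
The second appendix proves five identities for an affine connection.

\medskip
\noindent{\bf Conventions.}
We fix a smooth cs-manifold $\M=(M,\cO)$ of dimension $p|q$, and write
$\T$ and $\Omega^n$ for its sheaves of vector fields and $n$-forms.
Calculus on $\M$, including partitions of unity and the Poincar\'e lemma,
is as in \cite{DM}; in particular $d$ is even.

All formulae are subject to the Koszul sign rule, which we handle by the
``even rules'' of \cite{DM}.
That is, we extend scalars to an auxiliary Grassmann algebra $\Lambda$ and
take the functions $f,g$, the vector fields $X,Y,Z$ and all other variable
arguments to be even.
A multilinear identity for arguments of arbitrary parity is recovered by
multiplying each odd argument by its own generator of $\Lambda$.
Thus $\alpha(X)=\iota_X\alpha$ for a $1$-form $\alpha$, and the
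endomorphism $X\otimes\alpha:Z\mapsto X\,\alpha(Z)$ has supertrace
$\alpha(X)$.

Vertex superalgebras carry a grading by weights $0,1,2,\ldots$, with
weight operator $L_0$ and translation operator $T$.
Homomorphisms preserve weights, and the sheaf condition is imposed weight
by weight.
We use the standard identities \cite{FBZ}
\begin{gather}
(Ta)_{(n)}=[T,a_{(n)}]=-na_{(n-1)},\qquad
[a_{(m)},b_{(n)}]=\sum_{j\geq0}\binom{m}{j}(a_{(j)}b)_{(m+n-j)},
\label{comm}\\
a_{(n)}b=\sum_{j\geq0}\frac{(-1)^{n+j+1}}{j!}\,T^j(b_{(n+j)}a).
\label{skew}
\end{gather}
In particular, $T$ and each $a_{(0)}$ are derivations of all the products.

\section{Sheaves of CDOs and Their Conformal Structures}

This section contains the proof.
The axioms (V1)--(V7), exact sheaves, the triple $\sigma_s$ of
a splitting $s$, and the sheaf $\Env\sigma$ freely generated by a triple
$\sigma$ are recalled in Appendix \S\ref{app.VA}.

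\begin{subsec}
{\bf The triple of a connection and a $3$-form.}
Let $\nabla$ be a connection on $T\M$, possibly with torsion, and let $R$
be its curvature.
For a vector field $X$, define $A_X\in\End\T$ by
\[
A_XY=\nabla_XY-[X,Y].
\]
This is the operator $\nabla^tX$ of \cite{Cheung1}.
For \emph{any} even $3$-form $H$, let $\sigma(\nabla,H)$ be the triple of
operations
\begin{equation}\label{triple}
\begin{aligned}
f\ast X&=-(\nabla df)(X),\\
\{X,Y\}&=-\Str(A_XA_Y),\\
\{X,Y\}_\Omega&=\Str\big(-\nabla A_X\cdot A_Y+A_X\cdot\iota_YR
  -\iota_XR\cdot A_Y\big)+\half\iota_X\iota_YH,
\end{aligned}
\end{equation}
where $(\nabla df)(X)$ is the $1$-form $Z\mapsto(\nabla_Zdf)(X)$.
Let $K_X=L_X\nabla$ be the Lie derivative of the connection, a $1$-form
with values in $\End\T$.
By (\ref{B2}) it equals $\nabla A_X+\iota_XR$, so that
\begin{equation}\label{short}
\{X,Y\}_\Omega=-\Str(K_XA_Y)+\iota_Y\beta_X,\qquad
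\beta_X:=\Str(A_XR)-\half\iota_XH\in\Omega^2.
\end{equation}
\end{subsec}

\begin{lemma}\label{lemma.axioms}
The triple $\sigma(\nabla,H)$ satisfies {\rm(V1)--(V6)}, and the left
hand side of {\rm(V7)} equals
\[
-\half\,\iota_Z\iota_Y\iota_X\big(dH-\Str(R\wedge R)\big).
\]
\end{lemma}

\begin{proof}
Axiom (V1) is the symmetry of the supertrace.
In $\{X,Y\}_\Omega+\{Y,X\}_\Omega$ the terms of (\ref{triple}) containing
$R$ or $H$ cancel, leaving $-d\Str(A_XA_Y)$; this is (V2).
Axiom (V3) is the Leibniz rule
\[
\nabla d(fg)=f\,\nabla dg+g\,\nabla df+df\otimes dg+dg\otimes df.
\]
By (\ref{B1}), the left hand side of (V4) is
\[
-df(A_XY)=[X,Y]f-(\nabla_XY)f=(\nabla_Xdf)(Y)-YXf,
\]
as required.
By (\ref{B1}) and (\ref{short}), the left hand side of (V5) is
$-df(K_XY)$.
So is the right hand side, because applying $L_X$ to
$f\ast Y=df(\nabla Y)-d(Yf)$ gives
\[
L_X(f\ast Y)=(Xf)\ast Y+f\ast[X,Y]+df(K_XY).
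\]
Both sides of (V6) equal
$-\Str(\iota_YK_X\cdot A_Z+\iota_ZK_X\cdot A_Y)$, the left by (\ref{B3})
and the right by (\ref{short}).

We turn to (V7).
From (\ref{short}) and (\ref{B3}),
\[
L_X\{Y,Z\}_\Omega-\{Y,[X,Z]\}_\Omega
=-\Str(L_XK_Y\cdot A_Z)-\Str(K_Y\cdot\iota_ZK_X)+\iota_ZL_X\beta_Y.
\]
Subtract the same expression with $X$ and $Y$ exchanged, and also
subtract $\{[X,Y],Z\}_\Omega$.
The terms containing $A_Z$ cancel by (\ref{B5}), and the terms quadratic
in $K$ add up to $-\iota_Z\Str(K_X\wedge K_Y)$.
Hence the left hand side of (V7) is $\iota_Z\Xi$, where
\[
\Xi=\big(L_X\beta_Y-\beta_{[X,Y]}\big)
  +\big(d\{X,Y\}_\Omega-L_Y\beta_X\big)-\Str(K_X\wedge K_Y).
\]
By (\ref{B2})--(\ref{B4}) and Cartan's formula,
\begin{align*}
L_X\beta_Y-\beta_{[X,Y]}
&=\Str(\iota_YK_X\cdot R)+\Str(A_Y\cdot\nabla K_X)-\half\iota_YL_XH,\\
d\{X,Y\}_\Omega-L_Y\beta_X
&=-\Str(\nabla K_X\cdot A_Y)+\Str\big(K_X\wedge(K_Y-\iota_YR)\big)
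  -\iota_Yd\beta_X.
\end{align*}
Therefore $\Xi=\iota_Y\big(\Str(K_X\wedge R)-\half L_XH-d\beta_X\big)$.
Finally, (\ref{B2}) and the Bianchi identity $\nabla R=0$ give
\[
d\beta_X=\Str(K_X\wedge R)-\half\iota_X\Str(R\wedge R)
  -\half L_XH+\half\iota_XdH,
\]
so that $\Xi=-\half\iota_Y\iota_X\big(dH-\Str(R\wedge R)\big)$.
\end{proof}

\begin{lemma}\label{lemma.normal}
Let $\V$ be an exact sheaf of vertex superalgebras on $\M$, and $\nabla$
any connection on $T\M$.

(a) There exist a splitting $s$ of $\V$ and an even $3$-form $H$ with
$\sigma_s=\sigma(\nabla,H)$.
Necessarily $dH=\Str(R\wedge R)$.

(b) Given such $s$ and $H$, the splittings with triple
$\sigma(\nabla,H')$ are precisely the maps
$X\mapsto sX+\half\iota_XB$, where $B$ is an even $2$-form and
$H'=H-dB$.
\end{lemma}

\begin{proof}
(a) Write $(\ast,\{\;\},\{\;\}_\Omega)$ for $\sigma(\nabla,0)$, which
satisfies (V1)--(V6) by Lemma \ref{lemma.axioms}.
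We match the three operations one at a time.
For $v\in\V_1$ put
\[
f\cdot v=f_{(-1)}v-f\ast\pi v.
\]
The right hand sides of (\ref{assoc}) and (V3) agree, so
$(fg)\cdot v=f\cdot(g\cdot v)$; also $1\cdot v=v$.
Thus (\ref{exact}) becomes an exact sequence of $\cO$-modules.
Since $\T$ is locally free, a partition of unity provides an $\cO$-linear
splitting $s$.
Its linearity says exactly that $\ast_s=\ast$.

Subtracting the axioms (V1) and (V4) for the two triples shows that
$h(X,Y)=\{X,Y\}_s-\{X,Y\}$ is symmetric and $\cO$-bilinear.
Replace $sX$ by $sX-\half h(X,-)$.
By (\ref{shift}), we now have both $\ast_s=\ast$ and $\{\;\}_s=\{\;\}$.

Let $e(X,Y)=\{X,Y\}_{\Omega,s}-\{X,Y\}_\Omega$.
Subtracting the axioms (V2), (V5) and (V6) gives
\[
e(X,Y)=-e(Y,X),\qquad e(X,fY)=fe(X,Y),\qquad e(X,Y)(Z)=-e(X,Z)(Y).
\]
Hence $e(X,Y)=\half\iota_X\iota_YH$ for an even $3$-form $H$, that is,
$\sigma_s=\sigma(\nabla,H)$.
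Since $\sigma_s$ satisfies (V7), Lemma \ref{lemma.axioms} forces
$dH=\Str(R\wedge R)$.

(b) By (\ref{shift}), passing from $s$ to $s+\Delta$ preserves the first
two operations if and only if $(\Delta X)(Y)$ is $\cO$-bilinear and skew,
i.e.~$\Delta X=\half\iota_XB$ for an even $2$-form $B$.
The third operation then changes by
\[
\half\big(L_X\iota_YB-\iota_{[X,Y]}B-\iota_Yd\iota_XB\big)
=\half\iota_Y(L_X-d\iota_X)B=-\half\iota_X\iota_YdB.\qedhere
\]
\end{proof}

\begin{subsec}
{\bf The local model.}
Consider a chart with coordinates $b^1,\ldots,b^{p+q}$.
Let $\partial_i=\partial/\partial b^i$, let $\e_i=\pm1$ according as $b^i$
is even or odd, and sum over repeated indices.
Let $\nabla^c$ be the flat connection with $\nabla^c\partial_i=0$, and put
$\sigma^c=\sigma(\nabla^c,0)$.
For this connection $A_X\partial_j=(\partial_jX^i)\partial_i$, where
$X=X^i\partial_i$.
The three operations of $\sigma^c$ are therefore
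\begin{equation}\label{flat}
-X^i\,d(\partial_if),\qquad
-\e_j(\partial_jX^i)(\partial_iY^j),\qquad
-\e_j\,d(\partial_jX^i)\,(\partial_iY^j).
\end{equation}
These are the operations that define the smooth $\beta\gamma$-$bc$ system
in \cite[Appendix A]{Cheung1}, written for even arguments.
The local model is the sheaf $\Env\sigma^c$.
It comes with the elements
\begin{equation}\label{local.nu}
\nu^c+\half T\alpha,\qquad\text{where }
\nu^c=\e_i\,\partial_{i\,(-1)}db^i
\text{ and $\alpha$ is an even closed $1$-form.}
\end{equation}
We call $X$ \emph{constant} if all $X^i$ lie in $\Lambda$.
\end{subsec}

\begin{defn}
A \emph{sheaf of CDOs} on $\M$ is a sheaf of vertex superalgebras $\V$
with $\V_0=\cO$, such that $M$ is covered by charts over which there is
an isomorphism $\Env\sigma^c\to\V$ equal to the identity on $\cO$.
A \emph{conformal structure} is a global section of $\V_2$ that
corresponds to an element of the form (\ref{local.nu}) under every such
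local isomorphism.
\end{defn}

{\it Remark.}
This is \cite[Definition 2.5]{Cheung1}, since the weight-zero part of
a local isomorphism with the model on $\mathbb{R}^{p|q}$ is a chart.
A sheaf of CDOs is exact, because exactness is a local property.

\begin{lemma}\label{lemma.conformal}
Let $\V$ be a sheaf of CDOs.

(a) An even global section $\nu$ of $\V_2$ is a conformal structure if and
only if $\nu_{(0)}=T$ and $\nu_{(1)}=L_0$ on $\V$.

(b) If $\nu$ is a conformal structure, then the conformal structures are
precisely the elements $\nu+\half T\alpha$ with $\alpha$ an even closed
$1$-form.
\end{lemma}

\begin{proof}
Call an even section of $\V_2$ \emph{admissible} if it satisfies the two
equations in (a).
We first prove (b) for admissible sections.
If $\nu$ and $\nu'$ are admissible, then by (\ref{skew})
\[
2\nu=\nu'_{(1)}\nu=2\nu'-T(\nu_{(2)}\nu')+\half T^2(\nu_{(3)}\nu'),
\]
so $\nu'=\nu+\half Ta$ for an even section $a$ of $\V_1$.
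Since $(Ta)_{(0)}=0$ and $(Ta)_{(1)}=-a_{(0)}$, an element of this form is
admissible if and only if the derivation $a_{(0)}$ vanishes.
It suffices to test this on $\V_0$ and $\V_1$.
Vanishing on $\V_0$ means that $a$ is a $1$-form.
By (\ref{basic}), vanishing on $\V_1$ then means that $da=0$.

Next we show that $\nu^c$ is admissible in $\Env\sigma^c$.
By (\ref{flat}), the modes of constant vector fields supercommute with
each other.
So for constant $X$, any function $f$ and $n\geq0$, (\ref{comm}) and
(\ref{basic}) give
\[
X_{(n)}\nu^c=\e_i\,\partial_{i\,(-1)}X_{(n)}db^i=\delta_{n,1}X,\qquad
f_{(n)}\nu^c=-\e_i(\partial_if)_{(n-1)}db^i=-\delta_{n,0}\,df.
\]
By (\ref{skew}), it follows that
\begin{equation}\label{nu.gen}
\nu^c_{(0)}f=Tf,\quad \nu^c_{(1)}f=0,\qquad
\nu^c_{(0)}X=TX,\quad \nu^c_{(1)}X=X,\quad \nu^c_{(2)}X=0.
\end{equation}
Functions and constant vector fields generate $\Env\sigma^c$, so the
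derivation $\nu^c_{(0)}-T$ is zero.
Then (\ref{comm}) gives
$[\nu^c_{(1)},a_{(n)}]=(\nu^c_{(1)}a)_{(n)}-(n+1)a_{(n)}$ for all $a$.
The operator $L_0$ obeys the same rule.
Hence $\nu^c_{(1)}-L_0$ is a derivation, and it too is zero by
(\ref{nu.gen}).

The admissible sections of the local model are thus exactly the elements
(\ref{local.nu}).
Admissibility is local and invariant under isomorphisms, so (a) follows,
and with it (b).
\end{proof}

{\it Preparation.}
In an exact sheaf, functions and $1$-forms generate a commutative vertex
subalgebra.
Hence $\alpha\otimes\alpha'\mapsto\alpha_{(-1)}\alpha'$ is a well-defined
supersymmetric map $\Omega^1\otimes_\cO\Omega^1\to\V_2$.
On a chart we write $\nabla=\nabla^c+\Gamma$, and denote the image of the
tensor $\Str(\Gamma\otimes\Gamma)$ by $\Str(\Gamma_{(-1)}\Gamma)$.

\begin{theorem}[Cheung]\label{thm.main}
Let $\nabla$ be a connection on $T\M$ with curvature $R$.

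(a) For every even $3$-form $H$ with $dH=\Str(R\wedge R)$, the operations
(\ref{triple}) make $(\cO,\Omega^1,\T)$ a sheaf of vertex superalgebroids,
and the freely generated sheaf
$\CDO_{\M,\nabla,H}=\Env\sigma(\nabla,H)$ is a sheaf of CDOs.
Every sheaf of CDOs on $\M$ is isomorphic to $\CDO_{\M,\nabla,H}$ for some
such $H$.

(b) There is a bijection $\omega\mapsto\nu^\omega$ from the even $1$-forms
with $d\omega=\Str R$ to the conformal structures on $\CDO_{\M,\nabla,H}$.
Here $\nu^\omega$ is the unique conformal structure such that
\begin{equation}\label{L1}
\nu^\omega_{(2)}X=\Str A_X-\omega(X)
\end{equation}
for all vector fields $X$.
The correspondence does not depend on $H$: near any point of a chart,
\begin{equation}\label{nu.formula}
\nu^\omega=\e_i\,\partial_{i\,(-1)}db^i+\half\Str(\Gamma_{(-1)}\Gamma)
  +\half T(\omega-\Str\Gamma).
\end{equation}
\end{theorem}

\begin{proof}
(a) The axioms hold by Lemma \ref{lemma.axioms}, so $\CDO_{\M,\nabla,H}$
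is defined and exact.
Restrict it to a coordinate ball, and apply Lemma \ref{lemma.normal}a with
the flat connection $\nabla^c$.
We obtain a splitting with triple $\sigma(\nabla^c,H^c)$, where $dH^c=0$.
By the Poincar\'e lemma, $H^c=dB$ for an even $2$-form $B$.
Lemma \ref{lemma.normal}b then gives a splitting with triple $\sigma^c$.
By Lemma \ref{lemma.free}, the induced map
\begin{equation}\label{triv}
\Phi:\Env\sigma^c\longrightarrow\CDO_{\M,\nabla,H}
\end{equation}
is an isomorphism over the ball.
Thus $\CDO_{\M,\nabla,H}$ is a sheaf of CDOs.

Conversely, let $\V$ be a sheaf of CDOs.
Lemma \ref{lemma.normal}a gives a global splitting with triple
$\sigma(\nabla,H)$, where $dH=\Str(R\wedge R)$.
The induced map $\CDO_{\M,\nabla,H}\to\V$ is locally an isomorphism by
Lemma \ref{lemma.free}, hence an isomorphism.

(b) Let $\nu$ be a conformal structure over an open set.
Put $\ell=\nu_{(2)}$ and
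\[
\omega_\nu(X)=\Str A_X-\ell X.
\]
We claim that $\omega_\nu$ is an even $1$-form with $d\omega_\nu=\Str R$.
By (\ref{comm}) and Lemma \ref{lemma.conformal}a,
\[
[\ell,T]=2L_0,\qquad
[\ell,f_{(-1)}]=-f_{(0)},\qquad
[\ell,X_{(0)}]=(\ell X)_{(0)}.
\]
The first two relations show that $\ell$ annihilates $f_{(-1)}Tg$, and
hence all $1$-forms.
Applying the second to $X$ and the third to $Y$ then gives
\[
\ell(fX)=f\,\ell X+Xf,\qquad
X(\ell Y)-Y(\ell X)-\ell[X,Y]=0.
\]
On the other hand, taking supertraces in (\ref{B1})--(\ref{B3}) gives
\[
\Str A_{fX}=f\Str A_X+Xf,\qquad
X\Str A_Y-Y\Str A_X-\Str A_{[X,Y]}=\iota_Y\iota_X\Str R.
\]
Subtraction proves the claim.

Since $\half(T\alpha)_{(2)}X=-\alpha_{(1)}X=-\alpha(X)$, we also have
\begin{equation}\label{equivariant}
\omega_{\nu+\frac12T\alpha}=\omega_\nu+\alpha
\end{equation}
for every even closed $1$-form $\alpha$.
Now $\nu\mapsto\omega_\nu$ is a map from the sheaf of conformal structures
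to the sheaf of even solutions of $d\omega=\Str R$.
By Lemma \ref{lemma.conformal}b and (\ref{equivariant}), it is bijective
over each open set that carries a conformal structure.
Such open sets form a basis, because of the elements $\Phi(\nu^c)$.
The map is therefore an isomorphism of sheaves.
On global sections its inverse is the required bijection, characterized by
(\ref{L1}).

It remains to prove (\ref{nu.formula}).
Write (\ref{triv}) as $\Phi X=X+\Delta X$, and let
\[
\nu=\Phi(\nu^c)=\e_i\,\partial_{i\,(-1)}db^i
  +\e_i(\Delta\partial_i)_{(-1)}db^i.
\]
Let $X$ and $Y$ be constant, so that $A_X=\iota_X\Gamma$.
Then $\nu_{(2)}X=\nu_{(2)}\Phi X=0$ by (\ref{nu.gen}), whence
$\omega_\nu=\Str\Gamma$.
Moreover $(\Phi X)_{(1)}\Phi Y=0$, which by (\ref{shift}) reads
\[
(\Delta X)(Y)+(\Delta Y)(X)=\Str(\iota_X\Gamma\cdot\iota_Y\Gamma).
\]
In other words, the tensor $\e_i\,\Delta\partial_i\otimes db^i$ has
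supersymmetric part $\half\Str(\Gamma\otimes\Gamma)$.
The second term of $\nu$ is thus $\half\Str(\Gamma_{(-1)}\Gamma)$.
By (\ref{equivariant}), $\nu^\omega=\nu+\half T(\omega-\Str\Gamma)$, which
is (\ref{nu.formula}).
\end{proof}

{\it Remark.}
The central charge played no part in the proof, but it is easily found.
By (\ref{comm}) and (\ref{nu.gen}),
$\nu^c_{(3)}\nu^c=\e_i\,\partial_{i\,(1)}db^i=p-q$.
Adding $\half T\alpha$ does not change this value, because
$(T\alpha)_{(3)}\nu^c=\nu^c_{(3)}T\alpha=3\nu^c_{(2)}\alpha=0$ and
$(T\alpha)_{(3)}T\alpha=0$.
By \cite[Lemma 3.4.5]{FBZ}, every conformal structure is therefore
a conformal vector of central charge $2(p-q)$.

\medskip
The classification in \cite[Theorem 2.11]{Cheung1} requires no further
computation.

\begin{corollary}\label{cor.iso}
Let $H,H'$ be even $3$-forms with $dH=dH'=\Str(R\wedge R)$.
The isomorphisms $\CDO_{\M,\nabla,H}\to\CDO_{\M,\nabla,H'}$ that fix $\cO$
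correspond bijectively to the even $2$-forms $B$ with $dB=H'-H$, via
$X\mapsto X+\half\iota_XB$.
Each of them sends $\nu^\omega$ to $\nu^\omega$.
\end{corollary}

\begin{proof}
By \S\ref{sec.envelope} and Lemma \ref{lemma.free}, these isomorphisms
correspond to the splittings of $\CDO_{\M,\nabla,H'}$ with triple
$\sigma(\nabla,H)$, which are listed in Lemma \ref{lemma.normal}b.
They preserve (\ref{L1}) because $\nu_{(2)}$ annihilates $1$-forms.
\end{proof}

\titleformat{\section}[block]{\sc\large\filcenter}
  {Appendix \S\thesection.}{.5em}{}
\appendix

\section{Vertex Algebroids and Their Envelopes}\label{app.VA}

This appendix recalls the relation between a vertex algebra and its two
lowest weights.
It is established in \cite[\S\S1--3, 9]{GMS2}; for the super case see
\cite[\S2]{GMS3}.
We use the notation of \cite{Cheung1}, in which the operations
$\ast$, $\{\;\}$, $\{\;\}_\Omega$ stand for the operations $-\gamma$,
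$\langle\;\rangle$, $-c+\half d\langle\;\rangle$ of \cite{GMS2}.

\begin{defn}
A \emph{triple} consists of even $\mathbb{C}$-bilinear maps of sheaves
\[
\ast:\cO\times\T\to\Omega^1,\qquad
\{\;\}:\T\times\T\to\cO,\qquad
\{\;\}_\Omega:\T\times\T\to\Omega^1.
\]
It makes $(\cO,\Omega^1,\T)$ a \emph{sheaf of vertex superalgebroids} if
\begin{align}
&\{X,Y\}=\{Y,X\},\tag{V1}\\
&\{X,Y\}_\Omega+\{Y,X\}_\Omega=d\{X,Y\},\tag{V2}\\
&(fg)\ast X-f\ast(gX)-f(g\ast X)=-(Xf)dg-(Xg)df,\tag{V3}\\
&\{X,fY\}-f\{X,Y\}=-(f\ast Y)(X)-YXf,\tag{V4}\\
&\{X,fY\}_\Omega-f\{X,Y\}_\Omega
  =-L_X(f\ast Y)+(Xf)\ast Y+f\ast[X,Y],\tag{V5}\\
&X\{Y,Z\}-\{[X,Y],Z\}-\{Y,[X,Z]\}
  =\{X,Y\}_\Omega(Z)+\{X,Z\}_\Omega(Y),\tag{V6}\\
&L_X\{Y,Z\}_\Omega-\{Y,[X,Z]\}_\Omega
  -L_Y\{X,Z\}_\Omega+\{X,[Y,Z]\}_\Omega\notag\\
&\hspace{1.6in}-\{[X,Y],Z\}_\Omega+\iota_Zd\{X,Y\}_\Omega=0.\tag{V7}
\end{align}
We refer to (V7) as the Jacobi identity.
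\end{defn}

\begin{subsec}
{\bf Exact sheaves and splittings.}
Adapting a term from \cite{Bressler1}, we call a sheaf of vertex
superalgebras $\V$ \emph{exact} if $\V_0=\cO$, with $fg=f_{(-1)}g$, and
there is an exact sequence
\begin{equation}\label{exact}
0\longrightarrow\Omega^1\longrightarrow\V_1
\stackrel{\pi}{\longrightarrow}\T\longrightarrow0
\end{equation}
in which $f\,dg\mapsto f_{(-1)}Tg$ and $(\pi v)f=v_{(0)}f$.
Both maps are determined by the vertex operations, so exactness is a local
property.
For $u,v\in\V_1$, $X=\pi v$ and $\alpha\in\Omega^1$, the Borcherds
identities give
\begin{gather}
\begin{gathered}
f_{(-1)}\alpha=f\alpha,\qquad f_{(0)}v=-Xf,\qquad
\pi(f_{(-1)}v)=fX,\qquad \pi(u_{(0)}v)=[\pi u,X],\\
v_{(0)}\alpha=L_X\alpha,\qquad
\alpha_{(0)}v=-\iota_Xd\alpha,\qquad
v_{(1)}\alpha=\alpha_{(1)}v=\alpha(X),
\end{gathered}\label{basic}\\
(fg)_{(-1)}v-f_{(-1)}g_{(-1)}v=-(Xf)dg-(Xg)df.\label{assoc}
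\end{gather}
A \emph{splitting} is an even $\mathbb{C}$-linear map of sheaves
$s:\T\to\V_1$ with $\pi s=\mathrm{id}$.
Its triple $\sigma_s$ is defined by
\begin{gather*}
f\ast_sX=f_{(-1)}sX-s(fX),\qquad \{X,Y\}_s=(sX)_{(1)}sY,\\
\{X,Y\}_{\Omega,s}=(sX)_{(0)}sY-s[X,Y],
\end{gather*}
and satisfies (V1)--(V7).~\cite[\S2]{GMS2}
Any other splitting is $s+\Delta$ for an even $\mathbb{C}$-linear map
$\Delta:\T\to\Omega^1$.
By (\ref{basic}), the three components of $\sigma_{s+\Delta}-\sigma_s$ are
\begin{equation}\label{shift}
f\Delta X-\Delta(fX),\qquad
(\Delta X)(Y)+(\Delta Y)(X),\qquad
L_X\Delta Y-\iota_Yd\Delta X-\Delta[X,Y].
\end{equation}
\end{subsec}

\begin{subsec}\label{sec.envelope}
{\bf The freely generated sheaf.}
The functor from vertex superalgebras to vertex superalgebroids has a left
adjoint, the \emph{vertex envelope}, which leaves weights $0$ and $1$
unchanged.~\cite[\S9]{GMS2}
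After sheafification, this says the following.
For every triple $\sigma$ satisfying (V1)--(V7), there is an exact sheaf
$\Env\sigma$, generated by its weights $0$ and $1$, with a splitting $s_0$
whose triple is $\sigma$.
For every exact sheaf $\V$, the assignment $\Phi\mapsto\Phi s_0$ is
a bijection
\[
\{\text{homomorphisms }\Env\sigma\to\V\text{ that fix }\cO\}
\;\stackrel{\sim}{\longrightarrow}\;
\{\text{splittings $s$ of $\V$ with }\sigma_s=\sigma\}.
\]
The construction commutes with restriction to open sets.
We say that $\sigma$ \emph{freely generates} $\Env\sigma$, and write $X$
for $s_0X$.
\end{subsec}

\begin{lemma}\label{lemma.free}
For every splitting $s$ of $\Env\sigma$, the induced map
$\Env\sigma_s\to\Env\sigma$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $sX=X+\Delta X$.
The expressions (\ref{shift}) depend only on $\Delta$, and do so linearly.
Hence the splitting $X\mapsto X-\Delta X$ of $\Env\sigma_s$ has triple
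$\sigma$, and induces a map $\Env\sigma\to\Env\sigma_s$.
Both composites fix the generators.
\end{proof}

{\it Remark.}
The sheafification in \S\ref{sec.envelope} changes nothing, so ``freely
generated'' may also be read over each open set, as it is in
\cite{Cheung1}.
Indeed, let $F(U)$ be the weight-$k$ part of the envelope of the sections
over $U$, and $F^+$ the associated sheaf.
Let $E$ be the weight-$k$ part of the supersymmetric algebra on one copy
of $\T\oplus\Omega^1$ in each positive weight; it is a vector bundle.
There is a natural finite filtration of $F(U)$ with a natural surjection
$E(U)\to\gr F(U)$.
By the Poincar\'e--Birkhoff--Witt theorem \cite[Theorem 9.18]{GMS2}, this
map is bijective when $U$ lies in a chart.
Hence $\gr F^+=E$, and for every $U$ the composite
\[
E(U)\twoheadrightarrow\gr F(U)\to\gr\big(F^+(U)\big)\hookrightarrow E(U)
\]
is the identity.
All three maps are then bijective, so $F=F^+$.

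\section{Lie Derivatives of an Affine Connection}

This appendix proves the identities of tensor calculus used in \S2.

\begin{subsec}
{\bf Operators on $\T$-valued forms.}
Extend $\nabla$, $\iota_X$ and $L_X$ to $\Omega^*\otimes_\cO\T$, and take
commutators in the sense graded by form degree.
Then $[L_X,\iota_Y]=\iota_{[X,Y]}$ and $[L_X,L_Y]=L_{[X,Y]}$.
The operators
\[
A_X=[\nabla,\iota_X]-L_X,\qquad K_X=[L_X,\nabla],\qquad R=\nabla^2
\]
are linear over $\Omega^*$, so they are $\End\T$-valued forms, of degrees
$0$, $1$ and $2$.
For any $\End\T$-valued form $P$, the commutators $[\nabla,P]$,
$[\iota_X,P]$ and $[L_X,P]$ are the forms $\nabla P$, $\iota_XP$ and
$L_XP$.
Their supertraces are $d\Str P$, $\iota_X\Str P$ and $L_X\Str P$.
\end{subsec}

\begin{lemma}
For any connection on $T\M$,
\begin{align}
A_{fY}&=fA_Y+Y\otimes df,\label{B1}\\
\nabla A_X&=K_X-\iota_XR,\label{B2}\\
L_XA_Y&=A_{[X,Y]}+\iota_YK_X,\label{B3}\\
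L_XR&=\nabla K_X,\label{B4}\\
L_XK_Y-L_YK_X&=K_{[X,Y]}.\label{B5}
\end{align}
\end{lemma}

\begin{proof}
The first identity follows from $[fY,Z]=f[Y,Z]-(Zf)Y$.
The other four are instances of the Leibniz rule for commutators:
\begin{align*}
[\nabla,A_X]&=[\nabla^2,\iota_X]-[\nabla,L_X]=-\iota_XR+K_X,\\
[L_X,A_Y]&=[K_X,\iota_Y]+[\nabla,\iota_{[X,Y]}]-L_{[X,Y]}
  =\iota_YK_X+A_{[X,Y]},\\
[L_X,\nabla^2]&=K_X\circ\nabla+\nabla\circ K_X=[\nabla,K_X],\\
[L_X,K_Y]-[L_Y,K_X]&=[[L_X,L_Y],\nabla]=K_{[X,Y]}.\qedhere
\end{align*}
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BN}
Y.~Billig and K.-H.~Neeb,
\emph{On the cohomology of vector fields on parallelizable manifolds},
arXiv:0705.3382.

\bibitem{Bressler1}
P.~Bressler, \emph{Vertex algebroids I}, arXiv:math/0202185.

\bibitem{Bressler2}
P.~Bressler, \emph{The first Pontryagin class},
Compos.~Math.~143 (2007); arXiv:math/0509563.

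\bibitem{CKLW}
S.~Carpi, Y.~Kawahigashi, R.~Longo and M.~Weiner,
\emph{From vertex operator algebras to conformal nets and back},
arXiv:1503.01260.

\bibitem{Cheung1}
P.~Cheung, \emph{Chiral differential operators on supermanifolds},
Math.~Z.~272 (2012).
Numbering refers to the preprint dated June 22, 2011.

\bibitem{Cheung2}
P.~Cheung,
\emph{Chiral differential operators: formal loop group actions and
associated modules}, arXiv:1205.7089.

\bibitem{DM}
P.~Deligne and J.~Morgan,
\emph{Notes on supersymmetry (following Joseph Bernstein)},
in Quantum Fields and Strings: A Course for Mathematicians, Vol.~1,
Amer.~Math.~Soc., 1999.

\bibitem{FBZ}
E.~Frenkel and D.~Ben-Zvi,
\emph{Vertex Algebras and Algebraic Curves}, 2nd ed.,
Amer.~Math.~Soc., 2004.

\bibitem{GGW}
V.~Gorbounov, O.~Gwilliam and B.~Williams,
\emph{Chiral differential operators via Batalin--Vilkovisky quantization},
arXiv:1610.09657.

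\bibitem{GMS1}
V.~Gorbounov, F.~Malikov and V.~Schechtman,
\emph{Gerbes of chiral differential operators},
Math.~Res.~Lett.~7 (2000).

\bibitem{GMS2}
V.~Gorbounov, F.~Malikov and V.~Schechtman,
\emph{Gerbes of chiral differential operators.~II},
Invent.~Math.~155 (2004).
Numbering refers to arXiv:math/0003170.

\bibitem{GMS3}
V.~Gorbounov, F.~Malikov and V.~Schechtman,
\emph{Gerbes of chiral differential operators.~III},
arXiv:math/0005201.

\bibitem{MSV}
F.~Malikov, V.~Schechtman and A.~Vaintrob,
\emph{Chiral de Rham complex}, Comm.~Math.~Phys.~204 (1999).

\bibitem{Severa}
P.~\v Severa,
\emph{Letters to Alan Weinstein about Courant algebroids},
arXiv:1707.00265.

\bibitem{Witten}
E.~Witten, \emph{Elliptic genera and quantum field theory},
Comm.~Math.~Phys.~109 (1987).

\end{thebibliography}
}

\end{document}
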